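# Turán graphs maximize the number of acyclic orientations for large n

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cameron, Glass and Schumacher conjectured that a Turán graph has the most acyclic orientations among graphs with the same numbers of vertices and edges. We prove this, with uniqueness, for every Turán graph on at least $n_0$ vertices, where $n_0$ is an absolute constant. We also prove their conjectures on $K_{N,N}\pm e$ for large $N$, and we show for all $n\ge r$ that the Turán graph is optimal among $r$-partite graphs.

## 1. Introduction

Let $a(G)$ be the number of acyclic orientations of a graph $G$. This is also the number of regions of its graphic arrangement. Call $G$ *extremal* if it maximizes $a$ among graphs with the same numbers of vertices and edges. Let $T_r(n)$ be the balanced complete $r$-partite graph on $n$ vertices, and let $t_r(n)$ be its number of edges.

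In 2014, Cameron, Glass and Schumacher conjectured that $T_2(n)$, $K_{N,N}+e$ and $K_{N,N}-e$ are extremal. The expanded version of their paper, with Rekvényi [5], conjectures that every Turán graph is extremal, as part of the *Hanging Curtains Conjecture*. It also conjectures that $T_r(n)$ is optimal among complete $r$-partite graphs.

To our knowledge, the best previous results are the following.

- Ayyer, Hathcock and Tetali [3, Theorem 7.4] proved that the complement of a matching is extremal. This covers $T_r(n)$ for $r\ge n/2$.
- In [5] it is shown that $T_2(n)$ is optimal among complete bipartite graphs, and that moving one end of one edge of a complete bipartite graph decreases $a$. That paper also gives computations for small $n$.
- Asymptotic formulas for $a(T_r(n))$ itself were obtained by Sun [15] and, for equal parts, by Corcoran, Lundberg and Rodriguez [7].

We prove four theorems.

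**Theorem 1.** There is an absolute constant $n_0$ such that, for all $n\ge n_0$ and all $2\le r\le n$, the graph $T_r(n)$ is the unique extremal graph with $n$ vertices and $t_r(n)$ edges.

**Theorem 2.** Fix $r\ge2$ and $j\ge1$, and let $n$ be large. Every extremal $n$-vertex graph with $t_r(n)+j$ edges contains $T_r(n)$, and every one with $t_r(n)-j$ edges is contained in $T_r(n)$. In particular, $K_{N,N}+e$ and $K_{N,N}-e$ are uniquely extremal for large $N$.

**Theorem 3.** For all $n\ge r\ge2$, the graph $T_r(n)$ is the unique $r$-partite $n$-vertex graph with the most acyclic orientations.

**Theorem 4.** Fix $0<q<1$. If $G$ has $n$ vertices and $(1-q+o(1))\binom n2$ edges, then
$$a(G)\le n!\left(\frac{q}{-\log(1-q)}+o(1)\right)^n .$$
The constant is best possible when $1/q$ is an integer.

Theorem 1 leaves finitely many pairs $(n,r)$ undecided, and we do not compute $n_0$. We do not address the concavity assertions in the conjectures of [5].

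**Method.** Our first step resembles the idea of Lazar [9], building on Lazar and Wachs [10], of counting the regions of a Ferrers graph by permutations with restricted positions (D-permutations). For an arbitrary graph there is an injection: acyclic orientations are encoded by permutations all of whose drops are edges. We bound these as one bounds a permanent, using the entropy method of Radhakrishnan [12] and Cuckler and Kahn [8]. The failure of the injection to be surjective gives stability (Section 3).

Next we write a deletion recurrence in terms of shifts, in the spirit of the top-row recurrence of [9]. Solving it gives the effect of changing a single edge, and hence exact results for fixed $r$ (Sections 4–6). A cluster expansion handles all large $r$ at once (Section 7).

## 2. Basic identities

Throughout, $G$ has vertex set $V$ of size $n$ and complement $H$. We write $p(H)$ for the number of induced three-vertex paths in $H$. The letter $I$ always denotes an independent set of $G$. For $S\subseteq V$, let $G^S$ be $G$ with a new vertex whose set of non-neighbours is $S$. Put $G^+=G^\emptyset$.

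We have
$$a(G)=a(G-e)+a(G/e),\tag{1}$$
$$a(G)\ge(d_G(v)+1)\,a(G-v).\tag{2}$$
Identity (1) is deletion–contraction [14], and it shows that adding an edge increases $a$. For (2), insert $v$ into a fixed linear extension of each acyclic orientation of $G-v$.

Exactly $a(G-I)$ acyclic orientations have every vertex of $I$ as a source. So, for $V\neq\emptyset$, inclusion–exclusion gives the Cartier–Foata identity [6]
$$\sum_I(-1)^{|I|}a(G-I)=0.\tag{3}$$
We also need
$$a(G^S)=\sum_{I\subseteq S}(-1)^{|I|}a(G^+-I)=\#\{\text{acyclic orientations of }G^+\text{ with no source in }S\}.\tag{4}$$

The second equality in (4) is inclusion–exclusion. For the first, take commuting variables with $x_v^2=0$ and put $\mathcal I_G=\sum_I(-1)^{|I|}x^I$. By (3), $1/\mathcal I_G=\sum_U a(G[U])x^U$. If $w$ is the new vertex, then $\mathcal I_{G^S}=\mathcal I_G-x_w\mathcal I_{G[S]}$. The coefficient of $x_w$ in its inverse is $\mathcal I_{G[S]}/\mathcal I_G^2$. The case $S=\emptyset$ shows that $1/\mathcal I_G^2=\sum_Ua(G[U]^+)x^U$, and (4) follows.

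Let $b(\mathbf n)=a(K_{n_1,\dots,n_r})$ and $\bar b(\mathbf n)=b(\mathbf n)/\prod_l n_l!$. Then (3) gives the known formula
$$F:=\sum_{\mathbf n}\bar b(\mathbf n)x^{\mathbf n}=\frac1Q,\qquad Q(x)=1-\sum_{l=1}^r(1-e^{-x_l}).\tag{5}$$
Finally, expanding the exponentials gives
$$xe^y-ye^x=(x-y)(1-\Theta(x,y)),\qquad \Theta(x,y)=\sum_{i,j\ge1}\frac{x^iy^j}{(i+j)!}.\tag{6}$$
In particular $1-\Theta(x,x)=(1-x)e^x$, so $\Theta(1,1)=1$.

## 3. Permutations with restricted drops

Fix $0<q<1$ and define
$$z=-\log(1-q),\qquad \rho=\frac zq,\qquad \lambda=\frac{2(e^z-1-z)}{qz},\qquad \Phi(G)=\log a(G)+\frac{\lambda\,e(H)}n .$$
Write $q_u=d_H(u)/(n-1)$.

**Proposition 5.** There is $c=c(q)>0$ such that, uniformly in $G$,
$$\Phi(G)\le\log n!-n\log\rho+\frac{\lambda qn}2-c\Big(\sum_u(q_u-q)^2+\frac{p(H)}{n^2}\Big)+o(n).$$

*Proof.* **Encoding.** Label $V$ by $1,\dots,n$, and add a vertex $0$ that is isolated in $H$. Call a pair $(u,v)$ *allowed* unless $v<u$ and $uv\in E(H)$. Put
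$$B(u,v)=\{x: v<x<u,\ xu,xv\in E(H)\},\qquad\beta(u,v)=|B(u,v)|/n.$$

Given an acyclic orientation, take its lexicographically least linear extension $w_1\cdots w_n$ (the normal form of [2]). Let $\sigma$ be the cycle $(0\,w_1\cdots w_n)$. This encoding is injective, and for every $u$,
$$(u,\sigma(u))\text{ is allowed},\qquad \sigma^2(u)\notin B(u,\sigma(u)).\tag{7}$$
Indeed, a violation cannot involve $0$, so it involves two or three consecutive letters of $w$. Moving the last of them in front of the others would give a smaller linear extension.

**Entropy.** Put $y_v=\rho e^{-zv/n}$ and $\eta=(1-q)/108$. Let $W(u,v)=y_ve^{-\eta\beta(u,v)}$ for allowed pairs, and $W(u,v)=0$ otherwise. The nonzero weights lie in $[\rho(1-q)/3,\rho]$. Put
$$R_u=\sqrt n+\sum_vW(u,v)\le3\rho n.$$

Choose $\sigma$ uniformly among the $a(G)$ cycles. Choose independent uniform $s_u\in[0,1]$, and reveal the values $\sigma(u)$ in decreasing order of $s_u$. When $u$ is reached, call $v$ *available* if both of the following hold:

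- $v$ has not yet appeared as a value;
- if $\sigma^{-1}(u)$ has already been processed, then $v\notin B(\sigma^{-1}(u),u)$.

Availability is determined by the revealed information, and $\sigma(u)$ is available by (7). Let $Y_u$ be the sum of $W(u,v)$ over available $v$. The chain rule for entropy, together with the inequality $\sum\pi_i\log(W_i/\pi_i)\le\log\sum W_i$ for probability vectors $\pi$, gives
$$\log a(G)+\sum_v\log y_v-\eta\,\mathbb E\sum_u\beta(u,\sigma(u))\le\sum_u\mathbb E\log Y_u.\tag{8}$$

Condition on $\sigma$ and on $s_u=s$, and write $\beta_u=\beta(\sigma^{-1}(u),u)$. A vertex $v\ne\sigma(u)$ is available with probability $s^2$ if $v\in B(\sigma^{-1}(u),u)$, and with probability $s$ otherwise. In the first case $v>u$, so $(u,v)$ is allowed. Therefore
$$\mathbb E[Y_u\mid\sigma,s]\le R_u\Big(s+\frac\rho{\sqrt n}-\frac{1-q}9\,s(1-s)\beta_u\Big).$$
Apply Jensen's inequality, use $\log(A-A')\le\log A-A'/2$ for $0\le A'<A\le2$, and integrate over $s$. This gives
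$$\mathbb E\log Y_u\le\log R_u-1-\eta\,\mathbb E\beta_u+o(1).$$
The $\beta$ terms cancel in (8). Since $\sum_v\log y_v=n(\log\rho-z/2)+O(1)$, we obtain
$$\log a(G)\le\sum_{u\in V}\log R_u-n(1+\log\rho-z/2)+o(n).\tag{9}$$

**Averaging over labellings.** Let $R_u^0=\sqrt n+\sum_{v:(u,v)\text{ allowed}}y_v\le3\rho n$. For some $c_1(q)>0$,
$$\sum_{u\in V}\log R_u\le\sum_{u\in V}\log R_u^0-\frac{c_1}{n^2}\sum_{(u,v)\text{ allowed}}|B(u,v)|.$$
The last sum counts the induced paths of $H$ whose centre has the middle label. Under a uniformly random labelling of $V$, its mean is $p(H)/3$.

Let $g(t)=\int_0^t\rho e^{-zs}\,ds=(1-e^{-zt})/q$, so that $g(1)=1$. Given that the vertex $u$ has label $tn$, the mean of $R_u^0/n$ is
$$1-q_ug(t)+o(1)=e^{-zt}-(q_u-q)g(t)+o(1).$$
For $x,x_0\in(0,2]$ we have $\log x\le\log x_0+(x-x_0)/x_0-(x-x_0)^2/8$. Apply Jensen's inequality and then this bound with $x_0=e^{-zt}$. Since $\int_0^1g(t)e^{zt}dt=\lambda/2$, averaging over the label gives
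$$\mathbb E\log R_u^0\le\log n-\frac z2-\frac\lambda2(q_u-q)-c_2(q_u-q)^2+o(1),$$
where $c_2=\frac18\int_0^1g^2$. Substitute these estimates in (9) and use $\sum_uq_u=2e(H)/n+O(1)$. ∎

This proves the inequality in Theorem 4. Its sharpness follows from (13) below.

## 4. Deleting vertices from a graph close to $T_r(n)$

In Sections 4–6 we fix $r\ge2$ and put $q=1/r$, $k=n/r$ and $\mu=\lambda/\rho=2(e^z-1-z)/z^2$. Then $z\le\log2$ and $z/k=\rho/n$. Comparing power series gives
$$1<\mu<e^z<\frac1{1-z}.\tag{10}$$
Let $\Phi^*$ be the maximum of $\Phi$ over all $n$-vertex graphs.

Asymptotic statements concern sequences of graphs with $n\to\infty$. They hold along every sequence satisfying the hypotheses, so they are uniform in any choices of vertices or sets.

Given a partition $V=V_1\cup\dots\cup V_r$, call a pair *wrong* if it is an edge inside a part or a non-edge between parts. We say that $G$ is *near-Turán* if $|V_l|=k+o(n)$ for all $l$ and there are $o(n^2)$ wrong pairs. In that case, choose any $\varepsilon_n\to0$ such that all but $\varepsilon_nn$ vertices lie in at most $\varepsilon_nn$ wrong pairs. Call those vertices *typical*.

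We say that $G$ is *tame* if, for some constant $C$ and all nonempty $J\subseteq V$,
$$a((G-J)^+)\le n(C/n)^{|J|}a(G).$$
By (2), this implies $a(G-J)\le(2C/n)^{|J|}a(G)$.

We will use the following consequence of (4). Let $v\in V_l\setminus J$ and $A=V_l\setminus(J\cup\{v\})$, and let $S$ be the set of non-neighbours of $v$ in $G-J-v$. Expand each term on the left below by (4) at $v$, and group the terms by $W=U\cup I$:
$$\sum_{U\subseteq A}a(G-J-U)=\sum_{W\subseteq A\cup S}m(W)\,a((G-J-v-W)^+).\tag{11}$$
Here $m(\emptyset)=1$ and $|m(W)|\le2^{|W|}$. Moreover $m(W)=0$ if $W$ is a nonempty independent subset of $A\cap S$.

**Lemma 6.** $G$ is tame in each of the following cases:

(a) $\Phi(G)\ge\Phi^*-O(1)$;

(b) $G$ is complete $r$-partite with parts of size $k+o(n)$.

*Proof.* (a) Form $G'$ by joining each vertex of $J$ to all other vertices. Since $\Phi(G')\le\Phi^*$, we have $a(G')\le e^{\lambda|J|+O(1)}a(G)$. By (2), $a(G')\ge(n/e)^{|J|-1}a((G-J)^+)$.

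(b) We first show that $a(G-J)\le(C/n)^{|J|}a(G)$ for some $C$. For $|J|\le n/4$ this follows from (2). For larger $J$, use $a(G-J)\le n^{n-|J|}$ and $a(G)\ge n!/3^n$. The latter follows from (2) by repeatedly deleting a vertex of a largest part.

In (11), the set $A=S$ is independent, so only $W=\emptyset$ contributes. Hence $a((G-J-v)^+)\le e^C(C/n)^{|J|}a(G)$. ∎

For $S\subseteq V$, define its *profile* $s\in[0,1]^r$ by $s_l=|S\cap V_l|/|V_l|$. Put $\psi(s)=Q(zs_1,\dots,zs_r)$. Then $\psi(0)=1$, and $\psi(\mathbf e_l)=e^{-z}$ for each unit vector $\mathbf e_l$.

**Lemma 7.** Let $G$ be tame and near-Turán, and let $J$ be a set of boundedly many typical vertices. Then
$$a(G-J)=(1+o(1))(\rho/n)^{|J|}a(G).$$
More generally, for every $S\subseteq V\setminus J$ with profile $s$,
$$\sum_{I\subseteq S}(-1)^{|I|}a(G-J-I)=(\psi(s)+o(1))(\rho/n)^{|J|}a(G).\tag{12}$$

*Proof.* Call a family of sets *negligible* if it has $o(n^i)$ members of size $i$ for each fixed $i\ge0$. Since there are at most $n^i/i!$ sets of size $i$, the sum of $(C/n)^{|W|}$ over a negligible family is $o(1)$ for any constant $C$. Up to a negligible family, the independent sets are exactly the sets of typical vertices contained in one part. Thus (12) follows from the first assertion by dominated convergence.

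**A limit function.** Put $f_n(J)=k^{|J|}a(G-J)/a(G)$. Let $u,v\notin J$ be typical vertices in the same part. Both $G-J-u$ and $G-J-v$ arise by adding one vertex to $G-J-u-v$, and the two non-neighbourhoods differ in $o(n)$ vertices. Their expansions (4) therefore differ on a negligible family. Tameness gives $f_n(J\cup\{u\})-f_n(J\cup\{v\})=o(1)$.

Consequently every subsequence has a further subsequence along which $f_n(J)\to f(\mathbf j)$, where $j_l=|J\cap V_l|$, for some function $f$ on $\mathbb Z_{\ge0}^r$ with $f(0)=1$. It suffices to show that $f(\mathbf j)=z^{|\mathbf j|}$.

**Equations for $f$.** Let $(X_lf)(\mathbf j)=f(\mathbf j+\mathbf e_l)$. By (2), we have $0\le X_lf\le f/(r-1)$. In particular $f$ is bounded, so power series in the $X_l$ with absolutely summable coefficients act on $f$. Identity (3), applied to $G-J$, gives
$$Q(X_1,\dots,X_r)f=0.$$

Take typical $u\in V_h$ and $v\in V_l$ outside $J$, and apply (11) with $J\cup\{u\}$ in place of $J$. The nonempty sets $W$ with $m(W)\ne0$ form a negligible family. Hence
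$$k^{|J|+1}\frac{a((G-J-u-v)^+)}{a(G)}\longrightarrow(X_he^{X_l}f)(\mathbf j).$$
The left side is symmetric in $u$ and $v$, so $X_he^{X_l}f=X_le^{X_h}f$.

**Solving the equations.** By (6), the function $\delta=(X_l-X_h)f$ satisfies $\delta=\Theta(X_l,X_h)\delta$. Also $|\delta|\le f$. We claim that $\Theta(X_l,X_h)f\le f/2$ for $l\ne h$.

- If $r\ge3$, this follows from $X_lf,X_hf\le f/2$ and $\Theta(\frac12,\frac12)\le\frac14$.
- If $r=2$, applying $e^{X_1+X_2}$ to $Q(X)f=0$ gives $(e^{X_1}-1)(e^{X_2}-1)f=f$. The claim follows because $(i+j)!\ge2\,i!\,j!$ for $i,j\ge1$.

By iteration, $|\delta|\le2^{-i}f$ for every $i$, so $\delta=0$. Therefore $(1-r+re^{-X_1})f=0$. The function $1-r+re^{-x}$ is $x-z$ times an entire function with no zero in $|x|\le2$. The reciprocal of that function has absolutely summable coefficients. Hence $X_1f=zf$, and so $f(\mathbf j)=z^{|\mathbf j|}$. ∎

Suppose that $|\mathbf n|=n$ and $n_l=k+o(n)$ for all $l$. Lemmas 6(b) and 7 give $\bar b(\mathbf n-\mathbf e_l)/\bar b(\mathbf n)\to z$. Repeatedly deleting a vertex of a largest part yields
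$$\bar b(\mathbf n)=z^{-n}e^{o(n)},\qquad \log a(T_r(n))=\log n!-n\log\rho+o(n).\tag{13}$$

## 5. Balancing the parts

**Lemma 8.** If $n_1>n_2$, then
$$b(\mathbf n+\mathbf e_2)-b(\mathbf n+\mathbf e_1)\ge(n_1-n_2)\,b(\mathbf n).$$
If also $|\mathbf n|=n$ and $n_l=k+o(n)$ for all $l$, then
$$\log\frac{b(\mathbf n+\mathbf e_2)}{b(\mathbf n+\mathbf e_1)}=(n_1-n_2)\,\frac\rho n\Big(\frac1{1-z}+o(1)\Big).$$

*Proof.* By (5), $\partial_lF=e^{-x_l}F^2$. Together with (6), this gives
$$(\partial_2-\partial_1)F=P\cdot(x_1\partial_1-x_2\partial_2)F,\qquad P=\frac{e^{x_1}-e^{x_2}}{x_1-x_2}\cdot\frac1{1-\Theta(x_1,x_2)}.\tag{14}$$

Call a series *positive* if it is antisymmetric in $x_1,x_2$ and the coefficient of $x^{\mathbf m}$ is nonnegative whenever $m_1>m_2$. The series $(x_1\partial_1-x_2\partial_2)F$ is positive.

Multiplication by $x_1x_2$ preserves positivity. So does multiplication by $h_i=\sum_{t=0}^ix_1^tx_2^{i-t}$. Indeed, in $h_i\cdot(x_1^\alpha x_2^\beta-x_1^\beta x_2^\alpha)$ with $\alpha>\beta$, every negative monomial whose $x_1$-exponent is the larger one cancels.

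The first factor of $P$ is $\sum_{i\ge0}h_i/(i+1)!$, and $\Theta=x_1x_2\sum_{i\ge0}h_i/(i+2)!$. Hence multiplication by $P-1$ preserves positivity. Comparing coefficients in (14) proves the inequality.

Now write $P=\sum P_{\alpha\beta}x_1^\alpha x_2^\beta$. This series is symmetric and converges absolutely for $|x_1|,|x_2|<1$, and $P(z,z)=1/(1-z)$. By (14),
$$\frac{b(\mathbf n+\mathbf e_2)-b(\mathbf n+\mathbf e_1)}{b(\mathbf n)}=\sum_{\alpha,\beta}P_{\alpha\beta}\,(n_1-n_2-\alpha+\beta)\,\frac{\bar b(\mathbf n-\alpha\mathbf e_1-\beta\mathbf e_2)}{\bar b(\mathbf n)}.\tag{15}$$
For fixed $\alpha,\beta$, the last ratio tends to $z^{\alpha+\beta}$. Fix $\theta\in(z,1)$. We show that for large $n$ the ratio is always at most $\theta^{\alpha+\beta}$.

There is $\delta>0$ such that, for large $n$, we have $\bar b(\mathbf m-\mathbf e_l)/\bar b(\mathbf m)\le\theta$ whenever all $|m_h-k|\le2\delta n$. Otherwise a diagonal sequence would contradict Lemma 7. This handles $\alpha+\beta\le\delta n$.

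The series $F(x,\dots,x)$ has radius of convergence $z$. So $\bar b(\mathbf m)\le z^{-|\mathbf m|}e^{o(n)}$ uniformly for $|\mathbf m|\le n$. By (13), the ratio is at most $z^{\alpha+\beta}e^{o(n)}$. This handles $\alpha+\beta>\delta n$.

By dominated convergence and the symmetry of $P$, the sum (15) equals $(n_1-n_2)(1/(1-z)+o(1))$. Finally, $b(\mathbf n)/b(\mathbf n+\mathbf e_1)\sim\rho/n$ and $n_1-n_2=o(n)$. ∎

*Proof of Theorem 3.* By (1), an optimal $r$-partite graph is complete $r$-partite, possibly with empty parts. By Lemma 8, no two of its parts differ in size by more than one. ∎

## 6. The exact result for fixed $r$

Write $T=T_r(n)$. Given a partition of $V$ into $r$ parts, let $\omega_1$ count the edges inside parts and $\omega_2$ the non-edges between parts. Put $\omega_3=t_r(n)-\sum_{l<h}|V_l||V_h|$. Then $\omega_3\ge0$, with equality exactly for balanced partitions, and
$$e(G)-t_r(n)=\omega_1-\omega_2-\omega_3.$$

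**Proposition 9.** If $\Phi(G)\ge\Phi^*-o(1)$, then there is a partition for which
$$\log\frac{a(G)}{a(T)}=\frac\rho n\Big(\omega_1-e^z\omega_2-\frac{\omega_3}{1-z}+o(\omega_1+\omega_2+\omega_3)\Big).\tag{16}$$

*Proof.* **Step 1: $G$ is near-Turán.** We have $\Phi(G)\ge\Phi(T)-o(1)$. Proposition 5 and (13) give $p(H)=o(n^3)$ and $\sum_u(q_u-1/r)^2=o(n)$.

The induced removal lemma [1] says that a graph with $o(n^3)$ induced three-vertex paths can be made free of them by changing $o(n^2)$ pairs. Applied to $H$, it produces a disjoint union of cliques in which all but $o(n)$ vertices have degree $k+o(n)$. Thus $r$ cliques of size $k+o(n)$ cover all but $o(n)$ vertices. Assign the remaining vertices to these parts arbitrarily.

**Step 2: every vertex can be made typical.** Let $v$ be any vertex, and put $G'=(G-v)^+$. This graph is near-Turán. It is tame because $\Phi(G')\ge\Phi(G)-\lambda$. By (4) and (12), for each $S\subseteq V\setminus\{v\}$ with profile $s$,
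$$a((G-v)^S)=(\psi(s)+o(1))\,a(G').\tag{17}$$
Consequently
$$\exp\big(\Phi((G-v)^S)-\Phi(G')\big)=\Psi(s)+o(1),\qquad\Psi(s)=\psi(s)\,e^{\mu z\sum_ls_l}.$$

We claim that the maximum points of $\Psi$ on $[0,1]^r$ are exactly the unit vectors. Since $\psi$ is strictly convex, a maximum point is a vertex of its slice $\sum_l s_l=\text{const}$. So it has $j$ coordinates equal to $1$, one equal to some $\theta\in[0,1]$, and the rest equal to $0$. At such a point,
$$\Psi=(e^{-z\theta}-j/r)\,e^{\mu z(j+\theta)}.$$
This is a continuous function of $j+\theta$. Its derivative has the sign of $\mu(e^{-z\theta}-j/r)-e^{-z\theta}$. By (10), this is positive for $j=0$. For $j\ge1$ it is at most $e^{-z\theta}(\mu e^{-z}-1)<0$. The claim follows.

Now $\Phi(G)\ge\Phi((G-v)^{V_1\setminus\{v\}})-o(1)$. By compactness, the profile of the non-neighbourhood of $v$ is therefore $\mathbf e_l+o(1)$ for some $l$, uniformly in $v$. Move each $v$ to that part $V_l$. Typical vertices stay where they are, so only $o(n)$ vertices move. Now every vertex lies in $o(n)$ wrong pairs, and we may regard all vertices as typical.

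**Step 3: changing one pair.** Let $u,v$ be distinct vertices, and let $S$ be their set of common non-neighbours. Identifying $u$ and $v$ gives the graph $(G-u-v)^S$. By (17), $a(G')=(e^z+o(1))a(G)$. Applying (4), and then (12) to $G'$ with $J=\{u\}$, gives
$$a((G-u-v)^S)=(e^z\psi(s)+o(1))\,\frac\rho n\,a(G).$$
Here $s=\mathbf e_l+o(1)$ if $u,v\in V_l$, and $s=o(1)$ if they lie in different parts. By (1), the presence of the edge $uv$ raises $\log a$ by
$$(1+o(1))\frac\rho n\ \text{ inside a part},\qquad(e^z+o(1))\frac\rho n\ \text{ between parts}.\tag{18}$$

**Step 4: moving to $T$.** Correct the wrong pairs one at a time. As long as $\Phi$ has not decreased, the current graph has $\Phi\ge\Phi^*-o(1)$ and all its vertices are typical, with the same error bounds as for $G$. So (18) holds uniformly for these graphs.

Each edge of $H$ contributes $\mu\rho/n$ to $\Phi$, and $1<\mu<e^z$. Hence, for large $n$, the next correction increases $\Phi$. By induction, (18) applies at every step.

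We arrive at a complete $r$-partite graph. Balance it by repeatedly moving a vertex from a largest part to a smallest one. By Lemma 8, a move that gains $d$ edges raises $\log a$ by $d(\rho/n)(1/(1-z)+o(1))$. In total these moves gain $\omega_3$ edges. Summing all the changes gives (16). ∎

**Corollary 10.** For fixed $r$ and large $n$, the graph $T$ is the unique maximizer of $\Phi$. In particular, it is the unique extremal graph with $t_r(n)$ edges.

*Proof.* For a maximizer $G$, (16) gives
$$0\ge\frac n\rho\big(\Phi(T)-\Phi(G)\big)=(\mu-1)\omega_1+(e^z-\mu)\omega_2+\Big(\frac1{1-z}-\mu\Big)\omega_3+o(\omega_1+\omega_2+\omega_3).$$
By (10), all three $\omega_i$ vanish for large $n$. ∎

*Proof of Theorem 2.* Start at $T$ and apply (18) $j$ times. Adding $j$ edges changes $\log a$ by $(j+o(1))\rho/n$, and deleting $j$ edges changes it by $-(e^zj+o(1))\rho/n$. An extremal graph $G$ with $t_r(n)\pm j$ edges does at least as well. So $\Phi(G)\ge\Phi^*-o(1)$, and (16) applies.

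If $e(G)=t_r(n)+j$, substituting $\omega_1=j+\omega_2+\omega_3$ gives
$$(e^z-1)\omega_2+\Big(\frac1{1-z}-1\Big)\omega_3\le o(1+\omega_2+\omega_3).$$
Hence $\omega_2=\omega_3=0$.

If $e(G)=t_r(n)-j$, substituting $\omega_2=j+\omega_1-\omega_3$ gives
$$(e^z-1)\omega_1+\Big(\frac1{1-z}-e^z\Big)\omega_3\le o(1+\omega_1+\omega_3).$$
Hence $\omega_1=\omega_3=0$. ∎

*Remark.* For $r=2$, the three coefficients in (16) have ratios $2$, $1/(2-2\log2)=1.629\ldots$ and $1/(1-\log2)=3.258\ldots$. These are the limits of three ratios studied numerically in [5], whose values there for parts of size $1000$ are $1.9993$, $1.6261$ and $3.2658$.

## 7. Many parts

**Proposition 11.** There is $r_0$ such that $T_r(n)$ is uniquely extremal whenever $n\ge r\ge r_0$.

Together with Corollary 10 for the finitely many $r<r_0$, this proves Theorem 1.

*Proof.* Put $q=1/r$ and $\varepsilon=10^{-7}$. Here $o(1)$ refers to $r\to\infty$, uniformly in $n\ge r$. Let $G$ be extremal with $t_r(n)$ edges. Then $\sum_vd_H(v)\le qn^2$.

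**Step 1: $H$ has maximum degree at most $\varepsilon n$.** Put $s_v=d_H(v)/n$, and suppose that $B=\{v:s_v>\varepsilon\}$ is nonempty. We have $|B|\le qn/\varepsilon=o(n)$.

Delete the edges of $H$ inside $B$. Then delete further edges at any vertex of $B$ whose degree exceeds $0.9n$, until its degree is $\lfloor0.9n\rfloor$. This does not decrease $a$, and each $v\in B$ now has $H$-degree $(\min(s_v,0.9)-o(1))n$.

Next isolate the vertices of $B$ in $H$, one at a time. Let $L$ be the complement of $H$ just after $v$ is isolated, and let $S$ be the $H$-neighbourhood of $v$ just before. Every acyclic orientation has a source, so (4) and (2) give
$$\frac{a((L-v)^S)}{a(L)}\le\sum_{x\notin S}\frac{a(L-x)}{a(L)}\le\sum_{x\notin S}\Big(\frac1n+\frac{10\,d_{\bar L}(x)}{n^2}\Big)\le1-\frac{|S|}n+10q.$$
The right side is $\max(1-s_v,0.1)+o(1)$. Since $\max(1-s,0.1)<e^{-s}$ on $[\varepsilon,1]$, for large $r$ it is at most $e^{-(1+\gamma)s_v}$, where $\gamma>0$ is an absolute constant. If $M$ edges of $H$ were deleted in all, then $1\le M\le n\sum_{v\in B}s_v$. So $a$ has grown by a factor of at least $e^{(1+\gamma)M/n}$.

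Now add $M$ edges to $H$, one at a time, each joining non-adjacent vertices $u,v$ of current degree at most $2qn$. Such a pair exists, since at least $n/2$ vertices have degree at most $2qn$. The maximum degree stays at most $\varepsilon n$.

Let $L$ be the complement of $H$ before such a step, and put $L'=(L-u-v)^+$. By (1), (4) and (2),
$$a(L/uv)\le a(L'),\qquad a(L-u)\ge(1-4q)a(L'),\qquad a(L)\ge(1-2q)n\,a(L-u).$$
The middle inequality is a union bound in (4), using $a(L'-x)\le2a(L')/n$. It follows that $a(L-uv)\ge e^{-(1+o(1))/n}a(L)$. The final graph has $t_r(n)$ edges and more acyclic orientations than $G$, a contradiction.

**Step 2: an integral and its expansion.** Let $H^*$ be the complement of $T_r(n)$. Put $D=\lfloor\varepsilon n\rfloor$, and now let $k=\lfloor n/r\rfloor\le D$. Every degree of $H^*$ is $k-1$ or $k$. Define the nonnegative integer
$$\xi=p(H)+\sum_v(d_H(v)-k+1)(d_H(v)-k).$$
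If $\xi=0$, then $H$ is a disjoint union of cliques of sizes $k$ and $k+1$, and its numbers of vertices and edges force $H\cong H^*$. Suppose therefore that $\xi\ge1$.

Let $Z_H(y)=\sum_\pi(-y)^{n-|\pi|}$, summed over the partitions $\pi$ of $V$ into cliques of $H$. The chromatic polynomial of $G$ is $\chi_G(x)=\sum_\pi x(x-1)\cdots(x-|\pi|+1)$. Stanley's theorem $a(G)=(-1)^n\chi_G(-1)$ [14] gives
$$a(G)=\int_0^\infty e^{-t}t^nZ_H(1/t)\,dt.\tag{19}$$
Sun [15] uses this integral for complete multipartite graphs. McKay and Wanless [11] use an analogous one to maximize permanents.

Following Bencs [4], order $V$ and encode each block of $\pi$ by the star centred at its least vertex. Call two distinct edges of $H$ *compatible* if they are disjoint, or if they are $xu$ and $xv$ with $x<u,v$ and $uv\in E(H)$. Each edge is incompatible with itself. The partitions $\pi$ then correspond to the sets of pairwise compatible edges.

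The Mayer expansion and Penrose's tree bound (see [13, Section 2]) state that, as formal series,
$$\log Z_H(y)=\sum_{j\ge1}L_j(H)y^j,\qquad L_j(H)=\frac{(-1)^j}{j!}\sum_{(e_1,\dots,e_j)\in E(H)^j}\varphi(e_1,\dots,e_j).$$
Here $\varphi$ depends only on the incompatibility graph on $\{1,\dots,j\}$, and $|\varphi|$ is at most the number of spanning trees of that graph.

Call $e_1\cup\dots\cup e_j$ the *support* of the sequence. We use the following bound.

(∗) *In a graph of maximum degree at most $D$, the sum of $|\varphi|/j!$ over sequences whose support contains three given vertices is at most $17^jD^{j-2}$.*

To prove it, choose a tree on $\{1,\dots,j\}$, in at most $j^{j-2}\le e^jj!$ ways. Root it at an index whose edge contains the first given vertex, in at most $j$ ways. Going down the tree, specify each edge by an end shared with its parent (at most 2 choices) and its other end (at most $D$ choices). For the root, the first given vertex serves as the shared end.

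Each of the other two given vertices first appears as an "other end". There are at most $j^2$ ways to choose where, and at those two places the other end is forced. The total, divided by $j!$, is at most $e^jj^32^jD^{j-2}\le17^jD^{j-2}$. This proves (∗).

The same count with one given vertex shows that $|L_j|\le n(17D)^j$. So for $0<y<1/(17D)$ the series converges and $Z_H(y)>0$. The same holds for $H^*$.

**Step 3: comparing coefficients.** We have $L_1=-e(H)$. The coefficient of $y^2$ in $Z_H$ counts triangles and pairs of disjoint edges, which gives
$$L_2(H)=-\frac{e(H)}2-\frac23\sum_v\binom{d_H(v)}2-\frac{p(H)}3.$$
Hence $L_1(H)=L_1(H^*)$ and $L_2(H)-L_2(H^*)=-\xi/3$.

Let $j\ge3$. A sequence with $\varphi\ne0$ has connected support. If the support is not a clique, it contains an induced three-vertex path. By (∗), such sequences contribute at most $p(H)17^jD^{j-2}$ to $L_j(H)$ in absolute value. They do not occur for $H^*$.

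The sequences whose support is a given $s$-clique contribute a number $\gamma_{j,s}$ that depends only on $j$ and $s$. Applying (∗) to $K_{D+1}$ gives
$$\sum_{s\ge3}|\gamma_{j,s}|\binom{D-2}{s-3}\le17^jD^{j-2}.$$

Let $N_s$ denote the number of $s$-cliques. Then $N_2(H)=N_2(H^*)$. For $s\ge3$,
$$0\le\sum_v\binom{d_H(v)}{s-1}-sN_s(H)\le p(H)\binom{D-2}{s-3}.$$
Let $\ell$ be the affine function that agrees with $\binom d{s-1}$ at $d=k-1$ and $d=k$. Bounding second differences gives, for $0\le d\le D$,
$$0\le\binom d{s-1}-\ell(d)\le\frac12(d-k+1)(d-k)\binom{D-2}{s-3}.$$
Since $H$ and $H^*$ have the same degree sum, $\sum_v\ell(d_H(v))=sN_s(H^*)$. Therefore $|N_s(H)-N_s(H^*)|\le\xi\binom{D-2}{s-3}$, and so
$$|L_j(H)-L_j(H^*)|\le2\xi\,17^jD^{j-2}.$$
For $0<y\le1/(10^5D)$, summing over $j$ gives
$$\log Z_H(y)-\log Z_{H^*}(y)\le\Big(-\frac13+\frac1{10}\Big)\xi y^2\le-\frac{y^2}5.\tag{20}$$

**Step 4: integrating.** Put $t_0=10^5D\le n/100$. In a clique partition, each vertex either is the least of its block or is adjacent to that least vertex. So for $0<t\le t_0$,
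$$|t^nZ_H(1/t)|\le\sum_\pi t^{|\pi|}\le(t+D)^n\le(n/50)^n,$$
and likewise for $H^*$.

For $t\ge t_0$, (20) shows that the integrand in (19) is larger for $H^*$ than for $H$. On $[n,n+1]$, the bound $|L_j|\le n(17D)^j$ gives $Z_{H^*}(1/t)\ge e^{-n}$. Hence
$$a(T_r(n))-a(G)\ge\frac{n^ne^{-2n-1}}{10(n+1)^2}-2\Big(\frac n{50}\Big)^n.$$
This is positive when $n\ge r$ is large, which contradicts the extremality of $G$. Thus $\xi=0$ and $G\cong T_r(n)$. ∎
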